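\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Hyperuniform determinantal processes]
{Hyperuniform determinantal processes and the cost of number variance
saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stationary determinantal processes on $\R^d$ whose number
variance is of smaller order than the volume. The kernel has to satisfy
continuity and $L^2$ bounds, but it need not be Hermitian or translation
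invariant. We prove that it is always conjugate to an orthogonal projection
which is translation invariant up to a constant magnetic field. On the line it
follows that $\pi^2\Var(\#[0,L])/\log L$ tends to a positive integer or to
infinity, and that the limit is $1$ only for the sine process. For a periodic
kernel at mean square distance $\epsilon$ from the translation invariant
kernels, we show that at unit density the number variance cannot saturate below
$\pi^{-2}(\log(1/\epsilon)-5)$. Johansson's model of non-intersecting Brownian
motions attains this bound up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}
The high energy levels of a chaotic quantum system are expected to follow
random matrix statistics, \cite{BGS}, and so are the high zeros of the Riemann
$\zeta$-function, \cite{Mo}. For the zeros, and for systems without time
reversal symmetry, the conjectured limit is the determinantal process with
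kernel
\begin{equation}\label{sine}
\frac{\sin\pi(x-y)}{\pi(x-y)}.
\end{equation}
This process is very rigid. Its number variance, the variance of the number of
points in an interval of length $L$, grows only like $\pi^{-2}\log L$. At a
finite height the spectra are more rigid still, since the number variance stops
growing beyond a certain length, \cite{Be}. Johansson, \cite{Jo}, showed that a
determinantal process can also saturate in this way. His example is Dyson's
Brownian motion started from equidistant points. It has since reappeared in
products of random matrices, \cite{ABK}, and Berezin, \cite{Bz}, has recently
proved saturation for the corresponding edge process.

Johansson's kernel is periodic but not translation invariant. The reason given
in \cite{Jo} for abandoning translation invariance is a result of Soshnikov,
\cite{So}, according to which no translation invariant kernel has a more slowly
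growing number variance than (\ref{sine}). That result concerns Hermitian
kernels. Their Fourier transforms take values in $[0,1]$, and the variance is a
sum of nonnegative terms. The kernels of \cite{Jo} and \cite{Bz} are not
Hermitian, and their variance saturates because terms of opposite sign cancel.
Can such cancellations produce a stationary determinantal process that is more
rigid than the sine process? If not, by how much must translation invariance be
broken to reach a given saturation level?

The theorem of Aizenman, Goldstein and Lebowitz, \cite{AGL}, shows that a
mixing stationary process on the line has unbounded number variance, but it
gives no rate of growth. The Hermitian argument is not available either, since
there is no spectral criterion for a general kernel to define a point process;
see \cite{Po} for the case of a finite set.

We answer both questions for kernels that satisfy the continuity and $L^2$
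bounds of sect.~\ref{model}. A process is called hyperuniform, \cite{TS}, if
its number variance is of smaller order than the volume. The main result,
theorem \ref{main}, says that a stationary hyperuniform determinantal process on
$\R^d$ is necessarily given by a Hermitian projection. It is a gas of free
fermions, possibly in a constant magnetic field. Neither stationarity nor
hyperuniformity can be omitted. As a consequence, the growth $\pi^{-2}\log L$
characterizes the sine process, and the Ginibre process has no analogue in odd
dimensions. For periodic kernels on the line we show that hyperuniformity is
equivalent to the reproducing property. This leads to a lower bound for the
saturation level which shows that the model of \cite{Jo} is essentially
optimal.

The proof has three steps. We first weight each particle by a factor $e^t$ and
show, by an argument that goes back to Marcinkiewicz, \cite{Ma}, that a
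hyperuniform process is unchanged by this. The kernel may change, so we get a
continuous family of kernels for one and the same process. By an algebraic
theorem of Lin and Sturmfels, \cite{LS}, the members of such a family are
conjugate to each other. This gives a nonlinear equation for the kernel, which
we solve in the last step. For other results on matrices with equal principal
minors see \cite{Lo}, \cite{CGGR}.

We do not prove any of the conjectures about quantum chaos or the
$\zeta$-function. What does follow, under the Riemann hypothesis, is that the
sine process is the only determinantal process in our class that can arise as a
limit of the zeros.

\section{Models and results}
\subsection{The model}\label{model}
We consider point processes on $\R^d$ with correlation functions
\begin{equation}\label{det}
\rho_n(x_1,\dots,x_n)=\det(K(x_i,x_j))_{i,j=1}^n,\qquad n\ge1,
\end{equation}
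where $K:\R^d\times\R^d\to\C$. We call $K$ {\it admissible} if it is
continuous, $K(x,x)>0$ for all $x$, and there is a constant $A\ge1$ such that
\begin{itemize}
\item[(i)] $|K(x,y)|\le A$;
\item[(ii)] $x\mapsto K(x,\cdot)$ and $x\mapsto K(\cdot,x)$ are continuous maps
into $L^2(\R^d)$, with norms at most $A$;
\item[(iii)] the integral operator $K$ on $L^2(\R^d)$ has norm at most $A$.
\end{itemize}
The constant $A$ is arbitrary. By (i) and Hadamard's inequality, the number
$\#B$ of points in a bounded set $B$ has all exponential moments, and
(\ref{det}) determines the process.

By the Macchi--Soshnikov theorem, \cite{So}, a continuous Hermitian kernel
defines a point process if and only if $0\le K\le1$ as an operator. Then
$K^2\le K$, which gives $\|K(\cdot,x)\|_2^2\le K(x,x)$ and
\[
\|K(\cdot,x)-K(\cdot,y)\|_2^2\le K(x,x)+K(y,y)-2\re K(x,y).
\]
Hence every continuous Hermitian correlation kernel with a bounded positive
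density is admissible. A translation invariant kernel $\kappa(x-y)$ with
\begin{equation}\label{symbol}
\kappa(u)=\int k(\xi)e^{2\pi i\xi\cdot u}d\xi
\end{equation}
is admissible exactly when $\kappa$ is bounded and continuous, $\kappa(0)>0$,
and the {\it symbol} $k$ lies in $L^2\cap L^\infty$. The symbol may be complex.

The kernels $K(x,y)$ and $g(x)K(x,y)/g(y)$, where $g$ is continuous and has no
zeros, are called {\it conjugate}. They define the same process. A process is
{\it stationary} if its law is translation invariant, and it is
{\it hyperuniform} if
\begin{equation}\label{hyp}
\liminf_{R\to\infty}\frac{\Var(\#B_R)}{|B_R|}=0,
\end{equation}
where $B_R$ is the ball of radius $R$ around the origin.

\begin{example}\label{renewal}
Consider the stationary renewal process with spacing density $v^2e^{-v}/2$. Its
renewal density is $r(v)=\frac13+\frac23e^{-3v/2}\cos(\sqrt3v/2+2\pi/3)$ for
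$v\ge0$, and we set $r(v)=0$ for $v<0$. The process has the admissible kernel
$e^{y-x}(\frac13-r(y-x))$. Indeed, if $x_1<\dots<x_n$, we can remove the
exponential factors in (\ref{det}) and subtract the last row from the others to
get $\frac13\prod_i r(x_{i+1}-x_i)$; compare \cite{Bo}. There is no Hermitian
kernel for this process, since $\rho_2>\rho_1^2$ on an open set.
\end{example}

\begin{example}\label{johansson}
Start Dyson's Brownian motion from $\Z$ and run it for a time $\tau/2\pi$. The
kernel found in \cite{Jo} can be written
\begin{equation}\label{Jkernel}
J_\tau(x,y)=\sum_{m\in\Z}e^{2\pi imx}\ell_m(y-x),\qquad
\ell_m(v)=e^{-\pi\tau m^2}\int_{-1/2}^{1/2}e^{2\pi\xi(m\tau+iv)}d\xi.
\end{equation}
The symbol of $\ell_m$ is bounded by $e^{-\pi\tau|m|(|m|-1)}$, and
$J_\tau(x,x)=1+O(1/\tau)$, so $J_\tau$ is admissible for large $\tau$. We will
see in sect.~\ref{variance} that this process has no Hermitian kernel either.
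\end{example}

\subsection{Correlation kernels}
The first of these examples is stationary and the second is hyperuniform. Our
main theorem says that a process with both properties is Hermitian.

\begin{theorem}\label{main}
A stationary determinantal process on $\R^d$ with an admissible kernel $K$ is
hyperuniform if and only if $K$ is conjugate to the kernel of an orthogonal
projection of the form
\begin{equation}\label{magnetic}
\Pi(x,y)=e^{i\omega(x,y)}\kappa(x-y),
\end{equation}
where $\omega$ is a real antisymmetric bilinear form. If $\omega=0$, which is
always the case when $d=1$, then
\begin{equation}\label{fermi}
\kappa(u)=\kappa_E(u)=\int_Ee^{2\pi i\xi\cdot u}d\xi
\end{equation}
for a set $E\subseteq\R^d$ of finite positive measure.
\end{theorem}

The proof occupies sect.~\ref{classification}. The kernels (\ref{fermi})
describe Fermi seas. The case $\omega\ne0$ contains the Ginibre process and the
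Weyl--Heisenberg ensembles of \cite{APRT}.

A periodic hyperuniform process need not be Hermitian, but its kernel is still
a projection.

\begin{theorem}\label{periodic}
Consider a determinantal process on $\R$ with an admissible kernel such that
$K(x+a,y+a)=K(x,y)$ for some $a>0$. The process is hyperuniform if and only if
\begin{equation}\label{repr}
\int_\R K(x,z)K(z,y)dz=K(x,y)\qquad\text{for all }x,y.
\end{equation}
\end{theorem}

This is proved in sect.~\ref{tilt}. The identity (\ref{repr}) is the starting
point for the variance computations in \cite{Jo} and \cite{Bz}, where it comes
from the particular construction. The theorem shows that in the periodic case
saturation is impossible without it.

\subsection{The number variance}
The three theorems in this subsection are proved in sect.~\ref{variance}.

\begin{theorem}\label{line}
For every stationary determinantal process on $\R$ with an admissible kernel,
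the limit
\[
m=\lim_{L\to\infty}\frac{\pi^2\Var(\#[0,L])}{\log L}
\]
exists and belongs to $\{1,2,\dots\}\cup\{\infty\}$. It is finite if and only
if the process has a kernel (\ref{fermi}) with $E$ a finite union of disjoint
closed intervals, and then $m$ is the number of intervals. In particular, $m=1$
only for the sine process and its dilations.
\end{theorem}

In even dimensions there are stationary determinantal processes whose number
variance is of the order of the surface area, \cite{APRT}. On the line this
order means saturation. The obstruction on the line is present in every odd
dimension.

\begin{theorem}\label{odd}
Let $d$ be odd. For every stationary determinantal process on $\R^d$ with an
admissible kernel there is a $c>0$ such that
$\Var(\#B_R)\ge cR^{d-1}\log R$ for all large $R$.
\end{theorem}

We now return to kernels on $\R$ with period $a$, and write
$\langle\,\cdot\,\rangle$ for the average over $x\in[0,a]$. Set
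\begin{equation}\label{eps}
\kappa(u)=\langle K(x+u,x)\rangle,\qquad
\epsilon=\int_\R\big\langle|K(x+u,x)-\kappa(u)|^2\big\rangle du.
\end{equation}
Thus $\rho=\kappa(0)$ is the mean density, and $\epsilon$ is the squared
Hilbert--Schmidt distance per unit length from $K$ to the translation invariant
kernels. Let
\[
V(L)=\langle\Var(\#[x,x+L])\rangle,
\]
and let $V_E(L)$ be the number variance for the kernel (\ref{fermi}).

\begin{theorem}\label{cost}
Assume that the process in theorem \ref{periodic} is hyperuniform. Then there
is a set $E\subseteq\R$ with $\big||E|-\rho\big|\le2\epsilon$ such that
\begin{equation}\label{compare}
|V(L)-V_E(L)|\le7\epsilon L\qquad\text{for all }L>0.
\end{equation}
Moreover,
\begin{equation}\label{lower}
\sup_{L>0}V(L)\ge\frac1{\pi^2}\Big(\log\frac\rho\epsilon-5\Big).
\end{equation}
For the kernel $J_\tau$ we have $\rho=1$ and $\epsilon\sim1/(2\pi\tau)$ as
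$\tau\to\infty$, and for large $\tau$
\begin{equation}\label{upper}
\sup_{L>0}V(L)\le\frac1{\pi^2}\big(\log(2\pi\tau)+4\big).
\end{equation}
\end{theorem}

The bound (\ref{lower}) is therefore sharp up to an additive constant. By
(\ref{compare}), the number variance has to follow that of a Fermi sea until
$L$ is of order $1/\epsilon$.

We do not know whether these theorems hold for all continuous kernels, without
(i)--(iii). On $\Z$ some condition is needed. For $q\ge2$, the determinant
computation in example \ref{renewal} shows that a uniformly shifted copy of
$q\Z$ is determinantal with kernel $1/q-\mathbf 1(y>x,\ q\mid y-x)$, and this
process has bounded number variance.

\subsection{The zeros of the $\zeta$-function}
Assume the Riemann hypothesis. Let $t$ be uniform in $[T,2T]$, and let $X_T$ be
the point process formed by the numbers $(\gamma-t)\log T/2\pi$, where
$\frac12+i\gamma$ runs through the nontrivial zeros. The family $X_T$ is tight.
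One form of the GUE conjecture is that $X_T$ converges in distribution to the
sine process.

\begin{theorem}\label{zeta}
Assume the Riemann hypothesis. If a subsequential limit of $X_T$ as
$T\to\infty$ is determinantal with an admissible kernel, then it is the sine
process. Hence the GUE conjecture in the above form holds if and only if every
such limit is determinantal with an admissible kernel.
\end{theorem}

The proof is given at the end of sect.~\ref{variance}.

\section{Computation of the tilted correlation functions}\label{tilt}
For a sequence of points $p=(z_0,\dots,z_n)$ write
$K[p]=\prod_{i=0}^{n-1}K(z_i,z_{i+1})$. Lin and Sturmfels,
\cite[sect.~2]{LS}, proved that for an $n\times n$ matrix $(a_{ij})$ each cycle
product $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$, with distinct indices, is a
root of a monic polynomial whose coefficients are polynomials in the principal
minors. In particular, the principal minors leave only finitely many possible
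values for it.

\begin{lemma}\label{cycles}
Let $s$ range over an interval containing $0$, or over $\R^d$. Assume that
$K_s(x,y)$ is jointly continuous, that $K_0(x,x)\ne0$ for all $x$, and that all
determinants $\det(K_s(x_i,x_j))$ are independent of $s$. Then there is a
unique jointly continuous function $g_s(x)$ without zeros such that $g_s(0)=1$
and
\begin{equation}\label{gauge}
K_s(x,y)=g_s(x)K_0(x,y)/g_s(y).
\end{equation}
If $\partial_sK_s$ exists and is jointly continuous, the same holds for
$\partial_sg_s$.
\end{lemma}

\begin{proof}
A cycle product of $K_s$ is continuous in $s$ and takes finitely many values,
so it is constant. Every closed sequence splits into cycles, so $K_s[p]=K_0[p]$
whenever $p$ is closed.

Call $p$ a chain if $K_0(z_i,z_{i+1})K_0(z_{i+1},z_i)\ne0$ for all $i$. The
same then holds for every $K_s$. Since $K_0\ne0$ near the diagonal, there is a
chain $p_x$ from any point $x$ to $0$. Set $g_s(x)=K_s[p_x]/K_0[p_x]$. The
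corresponding quotient for the reversed chain is $1/g_s(x)$. The closed
sequence that goes from $0$ to $x$ along the reversal of $p_x$, then to $y$,
and then along $p_y$ gives (\ref{gauge}). Taking $y=x$ shows that $g_s(x)$ does
not depend on the choice of chain. A chain remains a chain when its first point
is moved a little, and this gives the stated regularity. Finally, the quotient
of two solutions of (\ref{gauge}) is locally constant in $x$.
\end{proof}

Let $K$ be admissible. Choose $t_0>0$ so that $z=e^t-1$ satisfies $|z|A\le1/2$
for all complex $t$ with $|t|\le t_0$. For these $t$ define
\begin{equation}\label{Kt}
K_t=e^tK(1+zK)^{-1}=e^t\big(K-zK(1+zK)^{-1}K\big).
\end{equation}
By the second expression and (ii), $K_t$ has a jointly continuous kernel which
is analytic in $t$ and satisfies (i)--(iii) with a uniform constant.

\begin{proposition}\label{key}
Consider a hyperuniform determinantal process on $\R^d$ with an admissible
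kernel $K$, and assume that its law is invariant under $a\Z^d$ for some $a>0$.
Then there is a continuous function $D:\R^d\to\C$ such that
\begin{equation}\label{riccati}
K(x,y)-K^2(x,y)=(D(x)-D(y))K(x,y),
\end{equation}
where $K^2$ is the operator square, and
\begin{equation}\label{flow}
K_t(x,y)=e^{t(D(x)-D(y))}K(x,y),\qquad t\in\C,\ |t|<t_0.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: tilting in a ball.} Let $B$ be a closed ball with indicator
function $\chi$. The function $Z_B(t)=\E e^{t\#B}$ is the Fredholm determinant
$\det(1+z\chi K\chi)$. Hence $Z_B=e^{|B|\Lambda_B}$, where
\begin{equation}\label{Lambda}
\Lambda_B(t)=\frac1{|B|}\sum_{m\ge1}\frac{(-1)^{m-1}z^m}{m}
\int_{B^m}K(x_1,x_2)\cdots K(x_m,x_1)d^mx.
\end{equation}
The squared Hilbert--Schmidt norm of $\chi K\chi$ is at most $A^2|B|$, so the
$m$-th integral has modulus at most $A^m|B|$. Thus $\Lambda_B$ is analytic and
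bounded by $1$ in $|t|<t_0$.

For real $t$ let $\E_{t,B}$, $\Var_{t,B}$ and $\Cov_{t,B}$ refer to the
probability measure with density $e^{t\#B}/Z_B(t)$. Set
\[
H=H_{t,B}=e^tK(1+z\chi K)^{-1}=e^t\big(K-zK\chi(1+zK\chi)^{-1}K\big).
\]
If $\phi$ is continuous on $B$, the product rule for Fredholm determinants on
$B$ gives
\[
\E_{t,B}\prod_{x_i\in B}(1+\phi(x_i))
=\frac{\det(1+(z+e^t\phi)K)}{\det(1+zK)}=\det(1+\phi H).
\]
So inside $B$ the tilted process is determinantal with kernel $H$; compare
\cite{Bu}. The kernels $H$ satisfy (i)--(iii) uniformly in $t$ and $B$. If the
balls $B$ exhaust $\R^d$, then $\chi\to1$ strongly, and therefore
\begin{equation}\label{Hlimit}
H_{t,B}(x,y)\to K_t(x,y).
\end{equation}

{\it Step 2: the tilted processes are hyperuniform.} By (\ref{hyp}) and
Montel's theorem we can fix a sequence of balls $B=B_R$, $R\to\infty$, along
which $\Lambda_B$ converges locally uniformly to an analytic function $\Lambda$
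with $\Lambda''(0)=0$. This function is real on the real axis. Since
$|Z_B(t)|\le Z_B(\re t)$, it satisfies
\[
\re\Lambda(t)\le\Lambda(\re t).
\]
Suppose that $\Lambda(t)=\Lambda'(0)t+ct^m+O(t^{m+1})$ with $m\ge3$ and
$c\ne0$. Taking $t=re^{i\theta}$ and letting $r\to0$, we get
$c\cos m\theta\le c\cos^m\theta$ for all $\theta$. This fails at
$\theta=2\pi/m$ if $c>0$, and at $\theta=\pi/m$ if $c<0$. Hence $\Lambda$ is
linear, and
\begin{equation}\label{small}
\Var_{t,B}(\#B)=|B|\Lambda_B''(t)=o(|B|),
\end{equation}
locally uniformly for $t\in(-t_0,t_0)$.

{\it Step 3: the tilt has no local effect.} Let $U$ be a ball and let $\phi$ be
a real continuous function supported in $U^n$. Let $F$ be the sum of $\phi$
over all $n$-tuples of distinct particles, and let $F_j$ be the same sum with
$\phi$ translated by $j\in a\Z^d$. Let $N$ be the set of $j$ with
$U+j\subseteq B$. We claim that
\begin{equation}\label{varF}
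\Var_{t,B}\Big(\sum_{j\in N}F_j\Big)\le C|B|.
\end{equation}
Each $F_j$ has a bounded second moment since $H$ is bounded. This takes care of
the $O(|B|)$ pairs for which $U+j$ meets $U+j'$. For the other pairs,
$\Cov_{t,B}(F_j,F_{j'})$ is a sum over the permutations of $2n$ points that do
not preserve the two groups of $n$ points. Each such term contains one factor
$H$ from the first group to the second, and one from the second to the first.
Bounding the remaining factors by a constant, we find
\[
|\Cov_{t,B}(F_j,F_{j'})|\le
C\int_{U+j}\int_{U+j'}\big(|H(x,y)|^2+|H(y,x)|^2\big)dy\,dx.
\]
The sum over $j'$ is bounded by (ii), and (\ref{varF}) follows.

Let $\bar F=|N|^{-1}\sum_{j\in N}F_j$. By (\ref{small}), (\ref{varF}) and the
Cauchy--Schwarz inequality,
\[
\frac{d}{dt}\E_{t,B}\bar F=\Cov_{t,B}(\bar F,\#B)\to0,
\]
locally uniformly in $t$. Hence $\E_{t,B}\bar F\to\E F$. On the other hand,
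$\E_{t,B}F_j=\E_{t,B-j}F$ by the periodicity of the law. These numbers are
bounded, and by (\ref{Hlimit}) they tend to $\int\phi\det(K_t(x_i,x_l))d^nx$ as
the distance from $j$ to $\partial B$ tends to infinity. So $\E_{t,B}\bar F$
has this limit too. Since $\phi$ is arbitrary and the kernels are continuous,
\[
\det(K_t(x_i,x_l))_{i,l=1}^n=\det(K(x_i,x_l))_{i,l=1}^n
\]
for all $x_1,\dots,x_n$ and all $t\in(-t_0,t_0)$.

{\it Step 4: the equation for the kernel.} Lemma \ref{cycles} now applies to
the family $K_t$. Let $D=\partial_tg_t|_{t=0}$. From (\ref{Kt}) we have
$\partial_tK_t=K_t-K_t^2$, so differentiating (\ref{gauge}) at $t=0$ gives
(\ref{riccati}). Conjugating (\ref{riccati}) by $g_t$, we get
\[
\partial_tK_t(x,y)=K_t(x,y)-K_t^2(x,y)=(D(x)-D(y))K_t(x,y).
\]
This proves (\ref{flow}) for real $t$. Both sides are analytic in $t$, so it
holds for complex $t$ as well.
\end{proof}

\begin{proof}[Proof of theorem \ref{periodic}]
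If (\ref{repr}) holds, then for an interval $I$
\begin{equation}\label{varI}
\Var(\#I)=\int_I\int_{I^c}K(x,y)K(y,x)dy\,dx,
\end{equation}
which is $o(|I|)$ by (ii) and periodicity.

Conversely, assume that the process is hyperuniform, and scale so that $a=1$.
By (\ref{riccati}) we have to show that $D$ is constant. It suffices to prove
that
\begin{equation}\label{goal}
e^{2\pi i(D(x)-D(y))}K(x,y)=K(x,y),
\end{equation}
because $D$ is continuous and $K\ne0$ near the diagonal. It follows from
(\ref{riccati}) that $D(x+1)-D(x)$ is locally constant. Hence $D(x)-cx$ is
periodic for some $c\in\C$.

Let $\mathcal L=\{t\in\C:\re(tc)=0\}$. For $t\in\mathcal L$, multiplication by
$e^{tD}$ is a bounded operator $U_t$ with a bounded inverse. We claim that
\begin{equation}\label{group}
U_tKU_t^{-1}\big(1+(e^t-1)K\big)=e^tK\qquad\text{for all }t\in\mathcal L.
\end{equation}
For small $t$ this is (\ref{flow}). To go further, consider the subspace
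\[
\mathcal V=\{((1-K)f,Kf):f\in L^2\}=\{(f_1,f_2):f_2=K(f_1+f_2)\}
\]
of $L^2\oplus L^2$. The identity (\ref{group}) says precisely that
$W_t=U_t^{-1}\oplus e^tU_t^{-1}$ maps $\mathcal V$ into itself. Since
$W_t=(W_{t/n})^n$, the claim follows.

If $c$ is real, then $2\pi i\in\mathcal L$, and (\ref{group}) at $t=2\pi i$ is
(\ref{goal}).

Assume that $c$ is not real. By (\ref{flow}) there is a $\delta>0$ such that
$e^{\delta|x-y|}K(x,y)$ is square integrable in $y$, uniformly in $x$. Hence
the kernels
\[
\widehat K(\theta)(x,y)=\sum_{n\in\Z}K(x,y+n)e^{in\theta}
\]
define Hilbert--Schmidt operators on $L^2[0,1]$ which depend continuously on
$\theta$. Fourier series in $n$ identify $K$ with the direct integral of these
operators. Let $t=\pm2\pi i/c$, with the sign chosen so that $s=e^t$ satisfies
$|s|>1$. Then $t\in\mathcal L$ and $e^{tD}$ is periodic, so (\ref{group}) holds
with $K$ replaced by $\widehat K(\theta)$, for every $\theta$. Apply this
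identity to an eigenvector of $\widehat K(\theta)$ with eigenvalue
$\lambda\notin\{0,1\}$. We find that $1+(s-1)\lambda\ne0$ and that
\[
\lambda'=\frac{s\lambda}{1+(s-1)\lambda}
\]
is also an eigenvalue. Since $\lambda'/(1-\lambda')=s\lambda/(1-\lambda)$,
iteration produces distinct eigenvalues that converge to $1$. This is
impossible for a compact operator.

Thus every $\widehat K(\theta)$ has its spectrum in $\{0,1\}$, and by
continuity in $\theta$ so does $K$. Then $1+(e^t-1)K$ is invertible for all
$t\in\C$, and (\ref{Kt}) defines $K_t(x,y)$ as an entire function of $t$. So
(\ref{flow}) holds for all $t$, and $t=2\pi i$ gives (\ref{goal}).
\end{proof}

\section{Computation of the number variance}\label{variance}
In this section we use theorem \ref{main}, whose proof is independent of it.
Set $w_L(\eta)=\sin^2(\pi\eta L)/(\pi\eta)^2$. Then $\int w_L=L$ and
\begin{equation}\label{fejer}
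\min(|u|,L)=\int_\R w_L(\eta)(1-\cos2\pi\eta u)d\eta.
\end{equation}
Hence, if $\kappa\in L^2(\R)$ has symbol $k$,
\begin{equation}\label{quad}
\int_\R\min(|u|,L)\kappa(u)\kappa(-u)du
=\frac12\int_\R w_L(\eta)\int_\R(k(\xi+\eta)-k(\xi))^2d\xi\,d\eta.
\end{equation}
In particular, by (\ref{varI}),
\begin{equation}\label{VE}
V_E(L)=\int_\R\min(|u|,L)|\kappa_E(u)|^2du=\int_\R w_L(\eta)S_E(\eta)d\eta,
\end{equation}
where $S_E(\eta)=|E\setminus(E+\eta)|$.

\begin{proof}[Proof of theorem \ref{line}]
If the process is not hyperuniform, then $m=\infty$. Otherwise it has a kernel
(\ref{fermi}) by theorem \ref{main}, and we can argue as in the Hermitian case.
As $\eta\to0$, the quotient
$2S_E(\eta)/|\eta|=\|1_E(\cdot+\eta)-1_E\|_1/|\eta|$ tends to the total
variation of $1_E$. This variation is $2m$ if $E$ is, up to a null set, a union
of $m$ disjoint closed intervals of positive length, and it is infinite if $E$
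is not of this form. For every $\delta>0$ we have
$\int_{|\eta|<\delta}|\eta|w_L(\eta)d\eta=\pi^{-2}\log L+O(1)$, and the region
$|\eta|>\delta$ contributes $O(1)$ to (\ref{VE}). The theorem follows. If $E$
is an interval, $\kappa_E$ is conjugate to a dilation of (\ref{sine}).
\end{proof}

\begin{proof}[Proof of theorem \ref{odd}]
We may assume that the process is hyperuniform, so that it has a projection
kernel (\ref{magnetic}). Since $d$ is odd, $\omega$ is degenerate. Choose
linear coordinates $u=(u',u'')$ so that $\omega$ is a nondegenerate form in the
variables $u'$ alone. The last coordinate $u_d$ belongs to $u''$. We have
\begin{align}\label{ball}
\Var(\#B_R)&=\int|\kappa(u)|^2\,|B_R\setminus(B_R+u)|\,du\\
&\ge cR^{d-1}\int\min(|u_d|,R)|\kappa(u)|^2du.\notag
\end{align}
Let $f_p(u')$ be the Fourier transform of $\kappa$ in $u''$ at frequency $p$.
The identity $\Pi^2=\Pi$ says that for almost every $p$
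\[
f_p(u')=\int e^{i\omega(u',v')}f_p(u'-v')f_p(v')dv'.
\]
Twisted convolution with respect to a nondegenerate form is bounded from
$L^2\times L^2$ to $L^2$, \cite[sect.~1.3]{Fo}, so $\|f_p\|_2\le C\|f_p\|_2^2$.
If $\omega=0$, then $f_p$ is a number and this is clear. Thus either $f_p=0$ or
$\|f_p\|_2\ge1/C$, and the set $E=\{p:f_p\ne0\}$ has finite positive measure.

Let $e$ be the last coordinate vector. By Plancherel's theorem,
\begin{align*}
\int(1-\cos2\pi\eta u_d)|\kappa(u)|^2du
&=\frac12\int\|f_{p+\eta e}-f_p\|_2^2dp\\
&\ge C^{-2}|E\setminus(E+\eta e)|.
\end{align*}
The last measure is a subadditive function of $\eta$ which tends to $|E|$ as
$|\eta|\to\infty$, so it is at least $c\min(|\eta|,1)$. Inserting this into
(\ref{fejer}) and (\ref{ball}) proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{cost}]
By theorem \ref{periodic} we can use (\ref{varI}). Averaging it over a period
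gives
\[
V(L)=\int_\R\min(|u|,L)G(u)du,\qquad G(u)=\langle K(x+u,x)K(x,x+u)\rangle.
\]
By (\ref{eps}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gerror}
\int_\R|G(u)-\kappa(u)\kappa(-u)|du\le\epsilon.
\end{equation}
Expand $K(x+u,x)=\sum_me^{2\pi imx/a}\kappa_m(u)$, and let $k_m$ be the symbol
of $\kappa_m$. Then $k_0=k$ is the symbol of $\kappa$, and
$\sum_{m\ne0}\|k_m\|_2^2=\epsilon$. The average of (\ref{repr}) over a period
reads
\[
k(\xi)=\sum_{m\in\Z}k_m(\xi)k_{-m}(\xi-m/a).
\]
Hence $k\in L^1$, $\int k=\rho$, and $\|k(1-k)\|_1\le\epsilon$.

Put $E=\{\re k>1/2\}$ and $f=k-1_E$. Then $|f|$ is the smaller of the numbers
$|k|$ and $|1-k|$, and the larger one is at least $1/2$. It follows that
\[
\|f\|_1\le2\epsilon,\qquad\|f\|_2^2\le\epsilon.
\]
In particular $\big||E|-\rho\big|\le2\epsilon$. Expanding the square, we also
get
\[
\Big|\frac12\int_\R(k(\xi+\eta)-k(\xi))^2d\xi-S_E(\eta)\Big|
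\le2\|f\|_1+2\|f\|_2^2\le6\epsilon.
\]
Together with (\ref{quad}), (\ref{VE}) and (\ref{Gerror}), this proves
(\ref{compare}).

We next bound $V_E$ from below by rearrangement; a similar argument is used for
the renormalized energy in \cite{BS}. Since $\min(|u|,L)\ge L(1-e^{-|u|/L})$,
\[
V_E(L)\ge\int_\R\frac{2L^2S_E(\eta)}{1+4\pi^2L^2\eta^2}d\eta.
\]
By the Riesz rearrangement inequality, among sets of given measure the right
hand side is smallest for an interval. For an interval,
$S_E(\eta)=\min(|\eta|,|E|)$. Hence
\[
V_E(L)\ge\frac1{2\pi^2}\log(1+4\pi^2L^2|E|^2)\ge\frac1{\pi^2}\log(2\pi L|E|).
\]
If $\epsilon=0$, this shows that $V$ is unbounded. If $\epsilon>\rho/4$, the
right hand side of (\ref{lower}) is negative. In the remaining case
$|E|\ge\rho/2$, and the choice $L=1/(7\pi^2\epsilon)$ in (\ref{compare}) gives
$\pi^2V(L)\ge\log(\rho/\epsilon)-\log7\pi-1$. This proves (\ref{lower}).

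Consider finally the kernel (\ref{Jkernel}). Here $\rho=\ell_0(0)=1$ and
\[
\epsilon=\sum_{m\ne0}\|\ell_m\|_2^2
=\sum_{m\ne0}e^{-2\pi\tau m^2}\frac{\sinh2\pi m\tau}{2\pi m\tau}
\sim\frac1{2\pi\tau}.
\]
The variance is computed in \cite{Jo} for the leading part of the kernel, and
we need a bound for the whole kernel. Since $\ell_{-m}(-v)=\ell_m(v)$,
\[
G(v)=\sum_me^{-2\pi imv}\ell_m(v)^2
=\int_\R\widehat G(\eta)e^{-2\pi i\eta v}d\eta,
\]
where
\[
\widehat G(\eta)=\sum_m(1-|\eta-m|)_+\,e^{-2\pi\tau m\eta}.
\]
The same function appears in \cite{Bz}. We have $0\le\widehat G\le1$, and
$1-\widehat G(\eta)=|\eta|(1-e^{-2\pi\tau|\eta|})$ for $|\eta|\le1$. With
$\psi(\eta)=(1-e^{-2\pi\tau\eta})/\eta$ we obtain
\[
V(L)=\int_\R w_L(1-\widehat G)d\eta
\le\frac1{\pi^2}\int_0^1\psi(\eta)(1-\cos2\pi\eta L)d\eta+\frac2{\pi^2}.
\]
Now $\int_0^1\psi\le1+\log2\pi\tau$. Also $\psi-\psi(1)$ is convex and
decreasing on $[0,1]$ and vanishes at $1$, so its cosine transform is
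nonnegative. Hence $\int_0^1\psi(\eta)\cos(2\pi\eta L)d\eta\ge-1$, and
(\ref{upper}) follows.
\end{proof}

This computation also proves the last claim in example \ref{johansson}. If the
process had a Hermitian kernel, then $G\ge0$, and the boundedness of $V$ would
give $\int|v|G(v)dv<\infty$. Then $\widehat G$ would be continuously
differentiable. But its derivative jumps by $(1-e^{-2\pi\tau})^2$ at $\eta=1$.

\begin{proof}[Proof of theorem \ref{zeta}]
We use Montgomery's theorem in the following form, \cite{Mo}, \cite{HR}. Under
the Riemann hypothesis, if $f$ is a Schwartz function whose Fourier transform
$\hat f$ has compact support in $(-1,1)$, then
\[
\lim_{T\to\infty}\E\Big|\sum_{x\in X_T}f(x)-\int f\Big|^2
=\int|\eta||\hat f(\eta)|^2d\eta.
\]
Let $X$ be a subsequential limit of $X_T$. It is stationary. The expected
number of points of $X_T$ in $[x,x+1]$ is $O(\log(2+|x|))$ uniformly for large
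$T$, so the sum over $X_T$ converges in distribution to the sum over $X$ along
the subsequence. By Fatou's lemma,
\begin{equation}\label{fatou}
\E\Big|\sum_{x\in X}f(x)-\int f\Big|^2\le\int|\eta||\hat f(\eta)|^2d\eta.
\end{equation}
The right hand side is unchanged if $f$ is replaced by $f(\cdot/L)$. Letting
$L\to\infty$, we see that $X$ has density $1$.

Suppose that $X$ has an admissible kernel $K$. The variance of the sum in
(\ref{fatou}) is $\int S|\hat f|^2$, where $1-S$ is the Fourier transform of
the integrable function $K(u,0)K(0,u)$. Thus $S$ is continuous, and
$0\le S(\eta)\le|\eta|$ for $|\eta|<1$. Since $S(0)=\lim\Var(\#[0,L])/L$, the
process is hyperuniform. By theorem \ref{main} it has a kernel (\ref{fermi}),
and $S=S_E$. As in the proof of theorem \ref{line}, the bound
$S_E(\eta)\le|\eta|$ forces $E$ to be an interval, up to a null set.
\end{proof}

\section{Proof of the classification theorem}\label{classification}
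\subsection{Main part of the proof}
If the kernel is conjugate to a projection (\ref{magnetic}), then
$\kappa\in L^2$, and the first line of (\ref{ball}) shows that the process is
hyperuniform.

Assume conversely that the process is stationary and hyperuniform, with density
$\rho>0$. By lemma \ref{normal} below, $K$ is conjugate to a kernel $\Pi$ of
the form (\ref{magnetic}) with $\omega$ real. We must show that $\Pi$ can be
chosen to be an orthogonal projection.

Suppose first that $\omega\ne0$. By lemma \ref{hermitian} we can take $\Pi$ to
be Hermitian. The Macchi--Soshnikov theorem, applied in each ball, gives
$0\le\Pi\le1$. Thus $\Pi-\Pi^2$ is a nonnegative operator with a continuous
kernel. On the diagonal this kernel equals
\[
\rho-\|\kappa\|_2^2=\lim_{R\to\infty}\frac{\Var(\#B_R)}{|B_R|}=0.
\]
Hence $\Pi^2=\Pi$.

Suppose from now on that $\omega=0$. By lemma \ref{bounded} we may assume that
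$K(x,y)=\kappa(x-y)$ is itself admissible, with symbol $k\in L^2\cap L^\infty$.
Apply proposition \ref{key}. By (\ref{riccati}), $D(x+u)-D(x)$ does not depend
on $x$ when $u$ is small. Hence $D(x)=D(0)+c\cdot x$ for some $c\in\C^d$, and
the Fourier transform of (\ref{riccati}) is
\begin{equation}\label{logistic}
\frac i{2\pi}\,c\cdot\nabla k=k(1-k)
\end{equation}
in the sense of distributions. If $c=0$, then $k=1_E$ for a set $E$, which has
finite measure because $k\in L^2$. This is (\ref{fermi}). It remains to show
that $c\ne0$ implies $k=0$, which contradicts $\rho>0$.

{\it Case 1: $\re c$ and $\im c$ span a line.} After a rotation,
(\ref{logistic}) becomes $\partial k/\partial\xi_1=\gamma k(1-k)$ with
$\gamma\in\C\setminus\{0\}$. On almost every line parallel to the
$\xi_1$-axis, $k$ is a square integrable solution of this ordinary differential
equation. A nonzero solution has the form $(1+Ce^{-\gamma\xi_1})^{-1}$. Its
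modulus is at least $(1+|C|)^{-1}$ on a half-line, so it is not square
integrable. Hence $k=0$.

{\it Case 2: $\re c$ and $\im c$ span a plane.} We can choose real linear
coordinates $\xi=(\zeta,\xi')\in\C\times\R^{d-2}$, with the $\zeta$-plane equal
to this plane, in which (\ref{logistic}) becomes
\[
\frac{\partial k}{\partial\bar\zeta}=k(1-k).
\]
By (\ref{flow}), $e^{tc\cdot u}\kappa(u)\in L^2$ for all small complex $t$.
Therefore all derivatives of $k$ in $\zeta$ and $\bar\zeta$ are in $L^2$. For
almost every $\xi'$, the function $k(\cdot,\xi')$ is thus a smooth solution
that tends to zero at infinity. Fix such a $\xi'$.

The function $v=k/(1-k)$, with $v(\infty)=0$, is a continuous map of the
Riemann sphere into itself. It omits the value $-1$, so its degree is zero.
Where $k\ne1$ we have $\partial v/\partial\bar\zeta=v$. Hence
\[
M(\zeta)=e^{\zeta-\bar\zeta}v(\zeta)
\]
is holomorphic there, and similarly $1/M$ is holomorphic where $k\ne0$. So $M$
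is meromorphic in $\C$. Since $|M|=|v|\to0$ at infinity, $M$ is rational. The
points where $v=\infty$ are the poles of $M$, and at a pole of order $n$ the
local degree of $v$ is $n$. The total degree is zero, so there are no poles.
Thus $M=0$ by Liouville's theorem, and $k=0$. This completes the proof of
theorem \ref{main}.

\subsection{Three lemmas}
In these lemmas $K$ is an admissible kernel of a stationary process with
density $\rho$. Hyperuniformity is not assumed.

\begin{lemma}\label{normal}
$K$ is conjugate to a kernel $\Pi$ of the form (\ref{magnetic}), where $\kappa$
is continuous and $\omega$ is real and antisymmetric.
\end{lemma}

\begin{proof}
Apply lemma \ref{cycles} to the kernels $K(x+a,y+a)$, $a\in\R^d$. Write
$g_a(x)=e^{h(a,x)}$, with $h$ continuous and $h(0,0)=0$. The uniqueness in that
lemma gives $g_{a+b}(x)g_a(b)=g_a(b+x)g_b(x)$, that is,
\[
h(a+b,x)+h(a,b)=h(a,b+x)+h(b,x).
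\]
By Bargmann's theorem, \cite{Ba}, every real continuous solution of this
equation on $\R^d\times\R^d$ is the sum of an antisymmetric bilinear form and a
function $f(a+x)-f(a)-f(x)$ with $f$ continuous. Applying this to the real and
imaginary parts of $h$, we obtain
\[
h(a,x)=f(a+x)-f(a)-f(x)+i\omega(x,a)
\]
with complex valued $f$ and $\omega$. The kernel
$\Pi(x,y)=e^{-f(x)}K(x,y)e^{f(y)}$ then satisfies
$\Pi(x+a,y+a)=e^{i\omega(x-y,a)}\Pi(x,y)$. Taking $a=-y$ gives
(\ref{magnetic}) with $\kappa(u)=\Pi(u,0)$.

To see that $\omega$ is real, take $u$ and $v$ so small that
$b=|\kappa(u)\kappa(-u)\kappa(v)\kappa(-v)|$ is positive. Let $p$ go around the
parallelogram with sides $nu$ and $nv$ in $4n$ steps $\pm u,\pm v$. For the two
orientations we get
\[
b^ne^{\pm2n^2\im\omega(u,v)}=|\Pi[p]|=|K[p]|\le A^{4n}.
\]
Letting $n\to\infty$ shows that $\im\omega(u,v)=0$.
\end{proof}

Multiplying $\kappa(u)$ by $e^{l(u)}$, where $l$ is a real linear function, is
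a further conjugation. We use this freedom in the next two lemmas.

\begin{lemma}\label{hermitian}
If $\omega\ne0$, then $\Pi$ can be chosen Hermitian.
\end{lemma}

\begin{proof}
We use only that the correlation functions are real. Since $\rho_2$ is real, so
is $\kappa(u)\kappa(-u)$. Near the origin we can therefore write
$\kappa=\exp(\sigma+\alpha+i\beta)$ with continuous real functions, where
$\sigma$ is even and $\alpha,\beta$ are odd. Put
$\delta\alpha=\alpha(u)+\alpha(v)-\alpha(u+v)$, and define $\delta\beta$ in the
same way. For small $u$ and $v$, the reality of $\rho_3(u+v,v,0)$ and
$\rho_3(u+v,u,0)$ means that
\[
\sinh(\delta\alpha)\sin(\delta\beta\pm\omega(u,v))=0
\]
for both signs. The arguments of the sines are small, so $\delta\alpha\ne0$
implies $\omega(u,v)=0$. But $\omega\ne0$ on a dense set. Hence
$\delta\alpha=0$, and $\alpha$ is linear near the origin. After a conjugation
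we thus have
\begin{equation}\label{herm}
\kappa(-u)=\overline{\kappa(u)}
\end{equation}
for all small $u$.

Let $r$ be the supremum of the radii of the balls $B_R$ on which (\ref{herm})
holds, and suppose that $r<\infty$. Choose $0<\delta<r/10$ so that
$\kappa(u)\ne0$ for $|u|\le3\delta$. There is a $w$ with $r\le|w|<r+\delta/2$
such that
\[
\Delta=\kappa(w)-\overline{\kappa(-w)}\ne0.
\]
By moving $w$ slightly we can also arrange that $\omega(\cdot,w)\ne0$. Let
$\Omega$ be the open $\delta/4$-neighbourhood of the segment from
$\delta w/|w|$ to $w-\delta w/|w|$. It is invariant under $z\mapsto w-z$. Any
two points of $\Omega\cup\{0,w\}$ are at distance less than $r$, except for the
pair $0,w$.

Consider sequences $p=(z_0,\dots,z_{n+1})$ with $z_0=0$, $z_{n+1}=w$, $n\ge1$,
$z_1,\dots,z_n\in\Omega$ and $\Pi[p]\ne0$. Such sequences exist, since we can
take short steps. Fix the smallest possible $n$. By minimality the points are
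distinct, and $\Pi(z_i,z_j)=0$ when $j\ge i+2$ and $(i,j)\ne(0,n+1)$. By
(\ref{herm}) the transposed entries vanish too. Hence, apart from real terms,
the determinant $\rho_{n+2}(z_0,\dots,z_{n+1})$ consists of the two long cycles
\[
(-1)^{n+1}\big(\Pi[p]\kappa(w)+\overline{\Pi[p]}\kappa(-w)\big).
\]
It follows that $\Pi[p]\Delta$ is real. Here
\[
\Pi[p]=e^{i\Phi(p)}\prod_{j=0}^n\kappa(z_j-z_{j+1}),\qquad
\Phi(p)=\sum_{j=0}^n\omega(z_j,z_{j+1}).
\]
The sequence $p'$ with points $z_j'=w-z_{n+1-j}$ is of the same kind. It has
the same steps in the opposite order, and $\Phi(p')=-\Phi(p)$. Therefore
$\Pi[p]/\Pi[p']=e^{2i\Phi(p)}$ is real.

The sequences under consideration form a nonempty open subset of $\Omega^n$,
so the polynomial $\Phi$ in $z_1,\dots,z_n$ must be constant. However, when
$z_1=\dots=z_{n-1}=0$ it equals $\omega(z_n,w)$, which is not constant. This
contradiction shows that $r=\infty$.
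\end{proof}

\begin{lemma}\label{bounded}
If $\omega=0$, then $\Pi(x,y)=\kappa(x-y)$ can be chosen admissible.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of continuous real functions $h$ for which the
kernel $e^{h(x)-h(y)}\kappa(x-y)$ satisfies the bounds in (i)--(iii) with the
constant $A$. This set is not empty: if $K(x,y)=g(x)\kappa(x-y)/g(y)$, then
$\log|g|\in\mathcal H$. It is invariant under translations and under addition
of constants, and it is closed under locally uniform convergence. It is also
convex. For (i) and (ii) this follows from H\"older's inequality. For (iii) it
follows from the three lines theorem applied to compactly supported test
functions, since adding an imaginary function to $h$ conjugates the operator by
a unitary one.

Because $\kappa$ is bounded away from zero near the origin, (i) gives
$|h(x)-h(y)|\le C(1+|x-y|)$ for $h\in\mathcal H$. After convolution with a
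smooth compactly supported probability density, we therefore have a Lipschitz
function $h\in\mathcal H$. The averages
\[
h_R(x)=\frac1{|B_R|}\int_{B_R}(h(x+a)-h(a))da
\]
belong to $\mathcal H$, vanish at the origin and are uniformly Lipschitz. For
fixed $x$ and $y$ we have $h_R(x+y)-h_R(x)-h_R(y)=O(1/R)$. A subsequence thus
converges to a linear function $l\in\mathcal H$. The kernel
$e^{l(x-y)}\kappa(x-y)$ is translation invariant and satisfies all the bounds.
The continuity required in (ii) holds because translation is continuous in
$L^2$.
\end{proof}

\end{document}
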